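\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Absence of a Soft Hydrodynamic Mode at the Collapse of Polarized Dipolar Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recently, a Fermi gas of polar molecules was cooled far enough to reveal the deformation of its Fermi surface [S. Biswas {\it et al.}, arXiv:2602.22447]. The hydrodynamic theory of such gases rests on a variational ansatz, which predicts that the quadrupole frequency vanishes when the gas collapses. We remove the ansatz and treat the full hydrodynamic equations, including exchange, at arbitrary dipolar strength. We prove that no mode softens: all frequencies stay above a positive constant up to the collapse point, although the local compressibility diverges there. In a cylinder-symmetric trap we find, in addition, that the sum-rule frequencies of the monopole and quadrupole oscillations never drop below $\sqrt{4/5}$ times the smallest trap frequency.
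\end{abstract}
\maketitle

Collective excitations have been a probe of the dipole-dipole interaction (DDI) since the experiments with chromium condensates \cite{bismut}, and in erbium the softening of a roton mode has been tied to the onset of instability \cite{chomaz}. The theory of dipolar bosons profits from a special circumstance. In the Thomas-Fermi regime their density is an exact parabola \cite{odell} and their modes are polynomials, so that the spectrum can be followed up to the collapse \cite{bijnen}.

For fermions, the exchange term deforms the Fermi surface \cite{miyakawa}. This has been observed with magnetic atoms \cite{aikawa} and, after polar molecules had reached degeneracy \cite{demarco,schindewolf}, also with molecules \cite{biswas}. No exact solution of the bosonic type is known here, and the theory of the dynamics has relied on trial functions. G\'oral {\it et al.} studied the hydrodynamic (HD) regime with a Gaussian density and a spherical Fermi surface \cite{goral}. Lima and Pelster included exchange and derived equations of motion for the radii of an ellipsoid in phase space \cite{lp,lp2}. Scaling methods were later extended to finite temperatures \cite{zhang2011} and to finite relaxation times \cite{waechtler,veljic}. A central prediction of Ref.~\cite{lp} is that the quadrupole frequency falls to zero at the collapse. Static calculations have since shown that the ansatz overestimates the stable region \cite{zhangyi}. The actual instability is local: the compressibility for waves running perpendicular to the dipoles diverges at the trap center \cite{ronen,baillie}. To our knowledge, the behavior of the spectrum at this true threshold has remained open. A diverging compressibility suggests that some mode should still soften. In this letter we prove, without any ansatz for the density or the flow, that none does.

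Consider $N$ identical fermions with dipoles along $z$ in the trap $U=\sum_i\omega_i^2x_i^2/2$, and set $\hbar=M=1$. The DDI has the Fourier transform $C(q_z^2/q^2-1/3)$ with $C\equiv C_{\rm dd}>0$. Its strength is measured by the length $a_{\rm dd}=C/4\pi$, or by $\epsilon_{\rm dd}=a_{\rm dd}\overline{\omega}^{1/2}N^{1/6}$, where $\overline{\omega}$ is the geometric mean of the trap frequencies. As in Ref.~\cite{lp}, we assume a semiclassical gas at $T\to0$ in local equilibrium, with density $n$ and velocity $\nabla\theta$. The action of that work is
\begin{equation}
{\cal A}=-\int\!{\rm d}t\left\{\int n\Big[\dot\theta+\tfrac12(\nabla\theta)^2\Big]+E[\nu_0]\right\},
\label{action}
\end{equation}
where $E$ is the Hartree-Fock energy of the Wigner function $\nu_0$ in the local rest frame. Integrals without a measure run over space.

The kinetic and exchange energies are local in space, and all other terms depend on $\nu_0$ only through $n$. We may therefore optimize the Fermi sea at each point separately, which leaves the energy density
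\begin{equation}
e(n)=\tfrac{3}{10}\,nk_F^2\,\Phi(g),\qquad g=k_Fa_{\rm dd},
\label{eos}
\end{equation}
with $k_F=(6\pi^2n)^{1/3}$. The anisotropic breathing in momentum space found in Ref.~\cite{lp} is retained, as the shape of the Fermi sea follows the local value of $g$. Being a minimum of linear functions of $g$, the function $\Phi$ is concave, and a sphere has no exchange energy. Thus,
\begin{equation}
\Phi(0)=1,\qquad \Phi'(0)=0,\qquad \Phi''\le0 .
\label{concave}
\end{equation}
We use only these properties and the assumption that $\Phi$ has three continuous derivatives. Our results are then independent of whether the Fermi surface is kept spherical, taken as a local spheroid \cite{hlf}, or optimized freely \cite{ronen}. They also allow for the correlation energy, which adds a negative multiple of $g^2$ \cite{liuyin}.

Following Ref.~\cite{odell}, we split the direct term into an attractive contact part and the operator $P=\partial_z^2\Delta^{-1}$, which multiplies by $q_z^2/q^2$ and obeys $0\le P\le1$. With $f=e-Cn^2/6$ the energy reads
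\begin{equation}
E=\int\Big[f(n)+Un+\tfrac12C\,nPn\Big],
\label{energy}
\end{equation}
and the action (\ref{action}) yields
\begin{equation}
\dot n=-\nabla\!\cdot(n\nabla\theta),\quad
-\dot\theta=\tfrac12(\nabla\theta)^2+U+f'(n)+CPn .
\label{euler}
\end{equation}
The pressure is $p=nf'-f$ and the local stiffness is $\kappa=f''$. With $e_0=3nk_F^2/10$ one has
\begin{eqnarray}
p&=&\tfrac13e_0(2\Phi+g\Phi')-\tfrac16Cn^2,\nonumber\\
n^2\kappa&=&\tfrac19e_0(10\Phi+8g\Phi'+g^2\Phi'')-\tfrac13Cn^2 .
\label{pk}
\end{eqnarray}
By (\ref{concave}), $\kappa$ is positive at low density and has a first zero $n_c$. It lies at $g=3\pi/2$ for $\Phi=1$, while Hartree-Fock numerics place the instability at $g\approx4.0$ \cite{ronen}. Wherever $\kappa<0$, short waves perpendicular to $z$ grow, because they do not feel $P$. This is the local criterion of Refs.~\cite{ronen,baillie}. Accordingly, we call an equilibrium stable if $\max n<n_c$.

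Let $G$ be the inverse of $f'$ on $[0,u_c)$, with $u_c=f'(n_c)$, and put $G=0$ for negative arguments. Equilibria with chemical potential $\mu$ are continuous solutions of
\begin{equation}
n=G(u),\qquad u=\mu-U-CPn .
\label{equil}
\end{equation}
Inside the cloud $G'=1/\kappa$. Equation (\ref{eos}) implies $G'(u)=\sqrt u\,\gamma(\sqrt u)$ for $0\le u<u_c$, with a positive, continuously differentiable function $\gamma$. Small oscillations obey
\begin{equation}
\Omega^2\delta n=-\nabla\!\cdot(n\nabla H\delta n),\qquad H=\kappa+CP .
\label{modes}
\end{equation}
For a probe potential $\varphi$ we introduce
\begin{equation}
W[\varphi]=\int n|\nabla\varphi|^2,\qquad
\chi[\varphi]=\sup_{\delta n}\frac{\left(\int\varphi\,\delta n\right)^2}{\int\delta n\,H\delta n},
\label{Wchi}
\end{equation}
where $\delta n$ is supported in the cloud and $\int\delta n=0$. Here $\chi$ is the static susceptibility, and $\overline\Omega^2[\varphi]=W/\chi$ is the usual ratio of the energy-weighted to the inverse-energy-weighted sum rule \cite{menotti}. By Rayleigh's principle, the bottom of the spectrum of (\ref{modes}) is $\inf_\varphi\overline\Omega^2[\varphi]$.

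We can now state our results.

(i) The stable equilibria form a single branch $0<N<N_c$ with finite $N_c$. Their density decreases away from the center in each coordinate, and its peak value tends to $n_c$ as $N\to N_c$.

(ii) There is a constant $\Omega_*>0$, which depends only on the three trap frequencies and on $\Phi$, such that every mode of every stable equilibrium obeys
\begin{equation}
\Omega\ge\Omega_* .
\label{gap}
\end{equation}
Equivalently, $\chi[\varphi]\le W[\varphi]/\Omega_*^2$ for all $\varphi$.

(iii) Let $\omega_x=\omega_y$ and $\omega_z=\lambda\omega_x$. In every stable equilibrium, all combinations $\varphi$ of $x^2+y^2$ and $z^2$, which drive the coupled monopole and quadrupole oscillations, satisfy
\begin{equation}
\frac{\overline\Omega^2[\varphi]}{\omega_x^2}\ge
\begin{cases}
\frac45\lambda^2; & \lambda\le1\\[1mm]
\frac15\left(4\lambda^2+3-\sqrt{16\lambda^4-16\lambda^2+9}\right); & \lambda\ge1 .
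\end{cases}
\label{mq}
\end{equation}
The right-hand side is at least $\frac45\min(1,\lambda^2)$. For the radial quadrupole and the scissors probes one has
\begin{equation}
\overline\Omega^2[x^2-y^2]\ge\tfrac45\,\omega_x^2,\qquad
\overline\Omega^2[xz]\ge\frac{1+\lambda^2}{15/8+\lambda^2}\,\omega_z^2 .
\label{rq}
\end{equation}

Statement (i) confirms the picture obtained numerically in Ref.~\cite{baillie}. Statements (ii) and (iii) are the main result of this letter. The gap has a simple origin. The stiffness vanishes only for wave vectors exactly perpendicular to the dipoles, whereas a wave confined to a region of height $L$ has $q_z\gtrsim1/L$. It then costs an energy $Cq_z^2/q^2$, which in Eq.~(\ref{modes}) is multiplied by $nq^2$ and leaves $\Omega^2\gtrsim Cn/L^2$, however large $q$ is. To turn this into a proof we must control the equilibrium, and in particular its dilute edge, uniformly up to the collapse.

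We begin with the static solutions. Since $\Delta P=\partial_z^2$, Eq.~(\ref{equil}) implies the local equation
\begin{equation}
\Delta u+C\partial_z\left[G'(u)\partial_zu\right]=-S,\qquad S=\sum_i\omega_i^2 .
\label{pde}
\end{equation}
We shall use four standard facts on weak solutions of $\nabla\cdot(B\nabla u)=-S$, where the matrix $B$ is bounded and $B\ge1$ \cite{gt}. (a) The supremum of $u_+\equiv\max(u,0)$ in a ball is bounded by a constant times the sum of $S$ and the $L^2$ norm of $u_+$ in the doubled ball. (b) Bounded solutions obey an interior H\"older estimate. (c) If $B$ is H\"older continuous, $\nabla u$ obeys such an estimate as well. (d) For a nonnegative supersolution in a ball of radius $4\rho$, the mean over the concentric ball of radius $2\rho$ is at most a constant times the infimum over that of radius $\rho$. The constants depend only on the bounds for $B$ and, in (a)--(c), on the size of the balls.

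Although the DDI changes sign, it possesses a positivity property. Let $b\ge0$ be bounded, of compact support, and even in each coordinate, and let $\varphi$ be $1$ or one of the coordinates. We claim that the solution of
\begin{equation}
w+CP(bw)=\varphi
\label{pos}
\end{equation}
is nonnegative wherever $\varphi$ is. As $1+C\sqrt bP\sqrt b\ge1$, the solution is unique and has the parity of $\varphi$. For the same reason it is locally $L^2$-continuous under bounded pointwise convergence of $b$, so we may take $b$ to be smooth. Then $w$ is smooth and $\Delta_\perp w+\partial_z^2[(1+Cb)w]=0$, where $\Delta_\perp=\partial_x^2+\partial_y^2$. Put $v=(-w)_+$ where $\varphi>0$ and $v=0$ elsewhere. Kato's inequality $(y_+)''\ge1_{y>0}\,y''$, applied to each coordinate separately, gives
\begin{equation}
\Delta_\perp v+\partial_z^2[(1+Cb)v]\ge0
\end{equation}
in the sense of distributions. Since $w-\varphi$ is the field of a bounded cloud of dipoles, $v=O(r^{-3})$. Hence $\int v\,{\rm d}z$ is subharmonic in the plane and vanishes at infinity, which forces $v=0$.

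To construct the branch, we fix $u_1<u_c$ and continue $G$ linearly above $u_1$. Then $E-\mu N$ is uniformly convex. It has exactly one minimizer, which solves (\ref{equil}) and is even in each coordinate. If $\delta_h$ denotes the difference under a translation by ${\bf h}$, then $P\ge0$ gives
\[
\int\delta_hn\,\delta_hu\le-\int\delta_hn\,\delta_hU=N\sum_i\omega_i^2h_i^2 .
\]
As $G$ is increasing and Lipschitz continuous, $\nabla n$ is square integrable and $u$ is a weak solution of (\ref{pde}). By (b) and (c), $u$ has a H\"older continuous gradient. By (a), applied to $u$ plus a large constant, $u$ is negative far away, because $Pn$ is square integrable. These estimates and the uniform convexity make $u$ continuous in $\mu$. The difference of two solutions obeys (\ref{pos}) with constant $\varphi$ and with a difference quotient of $G$ as $b$, so $u$ increases with $\mu$. Its maximum $u_0$ vanishes at $\mu=0$. It exceeds $u_1$ for large $\mu$, since we find below that $\mu/u_0$ and $N/u_0^3$ are bounded in stable states. Solutions with $u_0\le u_1$ solve the unmodified problem, and every stable equilibrium arises in this way. Letting $u_1\to u_c$ gives the branch. Finally, $w=-\partial_iu/\omega_i^2$ obeys (\ref{pos}) with $b=G'(u)$ and $\varphi=x_i$, so that
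\begin{equation}
x_i\partial_iu\le0\qquad(i=x,y,z).
\label{mono}
\end{equation}
This proves (i).

The widths of the cloud are tied to the function $Y=\partial_z\Delta^{-1}n$, for which $Pn=\partial_zY$ and $\Delta Y=\partial_zn$. We multiply $\partial_i(u+U+C\partial_zY)=0$ by $nx_i$ and integrate by parts, using
\begin{equation}
\int x_i\partial_iY\,\partial_j^2Y=\left(\tfrac12-\delta_{ij}\right)\int(\partial_jY)^2 .
\label{parts}
\end{equation}
For $a_i\equiv\omega_i^2\int nx_i^2$ this yields the virial relations
\begin{equation}
a_i=\int p+C\int\left[\left(\tfrac12+\delta_{iz}\right)|\nabla Y|^2-(\partial_iY)^2\right].
\label{virial}
\end{equation}

We now derive estimates that hold along the whole branch. It is convenient to measure energies in units of $u_0=u(0)$, lengths in units of $u_0^{1/2}$, and densities in units of $u_0^{3/2}$. The equations keep their form, with $C\to C\sqrt{u_0}$ and $G(u)\to u_0^{-3/2}G(u_0u)$, and the frequencies are unchanged. We write $\Lambda$ for large constants that depend only on the $\omega_i$ and on $\Phi$, and whose value may change from line to line. In these units
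\begin{equation}
u\le1,\qquad C\le\Lambda,\qquad u_+^{3/2}/\Lambda\le G(u)\le\Lambda .
\label{units}
\end{equation}
For $u\le1-h$, the function $G'$ is bounded and H\"older continuous with exponent $1/2$, with constants that depend in addition only on $h>0$. Summing (\ref{virial}) and using $p\le n$ and $\int|\nabla Y|^2\le\int n^2$, we get $\int nU\le\Lambda N$. On the other hand, $n\le\Lambda$ requires $\int nU\ge N^{5/3}/\Lambda$. Hence $N\le\Lambda$, and $\mu N=\int n(u+U+CPn)$ gives $\mu\le\Lambda$. These are the bounds used above.

The coefficient $G'$ in (\ref{pde}) becomes unbounded as $N\to N_c$, so (a)--(d) do not apply uniformly. We deal with this by the method developed for the Stefan problem \cite{caffarelli}. Let $A(k,\rho)$ be the volume of the set $u>k$ within a ball of radius $\rho\le1$, where $k\ge-\Lambda$. We multiply (\ref{pde}) by $\eta^2(u-k)_+$ with a cutoff function $\eta$ and drop the positive term containing $G'(\partial_zu)^2$:
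\begin{eqnarray}
\int_{u>k}\!\eta^2|\nabla u|^2&\le&\int_{u>k}\Big[S\eta^2(u-k)+\tfrac12(u-k)^2\Delta\eta^2\nonumber\\
&&\qquad+\,C\,\Theta\,\partial_z^2\eta^2\Big].
\end{eqnarray}
The singular coefficient survives only in $\Theta=\int_k^u(s-k)G'(s)\,{\rm d}s$, which is at most $(1-k)G(1)\le\Lambda$. The Sobolev inequality then gives, for $k'>k$ and $\rho'<\rho$,
\[
(k'-k)^2A(k',\rho')\le\Lambda(\rho-\rho')^{-2}A(k,\rho)^{5/3}.
\]
Iterating with the levels $k+h(1-2^{-j})$ and the radii $\rho(1+2^{-j})/2$, we obtain
\begin{equation}
A(k,\rho)\le h^3\rho^3/\Lambda\ \ \Rightarrow\ \ A(k+h,\rho/2)=0 .
\label{degiorgi}
\end{equation}

This has two consequences. First, far from the center $u>-2$ is possible only where $|CPn|$ is large. As $\int(CPn)^2\le\Lambda$, this set has a small volume, and (\ref{degiorgi}) gives $u\le-1$. The cloud is thus contained in a ball of radius $\Lambda$. On a larger sphere $|CPn|\le\Lambda$, and the minimum principle for (\ref{pde}) yields $u\ge-\Lambda$ inside it. All further estimates refer to this region.

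Second, $u$ has a uniform modulus of continuity. Suppose that $u$ varies between $u_{\min}$ and $u_{\max}\ge u_{\min}+4h$ in a ball of radius $4\rho$, and let $k$ be the mean of these two values. If (\ref{degiorgi}) applies to the ball of radius $2\rho$, then $u\le u_{\max}-h$ in the ball of radius $\rho$. Otherwise, the function $\min(u,k)-u_{\min}$ is at least $2h$ on a fraction of the ball of radius $2\rho$ that is bounded below in terms of $h$. This function is a supersolution for the operator with the coefficient $G'(\min(u,k))$, which is bounded because $k\le1-2h$. By (d), the minimum of $u$ in the ball of radius $\rho$ exceeds $u_{\min}$ by an amount that depends only on $h$. In both cases the oscillation of $u$ drops by a fixed amount, and after a bounded number of steps it is smaller than $4h$.

It follows that $u\ge1/2$ in a central ball ${\cal B}$ of radius $1/\Lambda$. Likewise, $u\le3/4$ within a distance $1/\Lambda$ of any point with $u\le1/2$. Near such points (b) and (c) apply, so $\nabla u$ is uniformly bounded and H\"older continuous there.

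It remains to show that the edge never becomes flat. Let $u({\bf r}_0)=0$. By symmetry we take all coordinates of ${\bf r}_0$ to be nonnegative, and one of them, $x_i$, is at least $1/\Lambda$. In a ball of radius $\rho_0=1/\Lambda$ around ${\bf r}_0$, the function $w=-\partial_iu$ is nonnegative and obeys $\Delta w+C\partial_z^2(G'w)=0$. Moreover, $G'\le\Lambda\sqrt\rho$ within the distance $\rho\le\rho_0$. A mean-value argument now gives a simple case of the Harnack inequality for such equations \cite{bogachev}. With $\eta({\bf s})=(1-s^2)_+^3$ and $\xi({\bf s})=(1-s^2)_+^4/8$, define
\[
I(\rho)=\int{\rm d}^3s\;\eta({\bf s})\,w({\bf r}_0+\rho{\bf s}) .
\]
One checks that $\Delta\xi=-3\eta-{\bf s}\cdot\nabla\eta$ and $-\partial_z^2\xi\le\eta$. Therefore,
\begin{equation}
\rho I'=\int{\rm d}^3s\,w\,\Delta\xi=-C\!\int{\rm d}^3s\,G'w\,\partial_z^2\xi\le\Lambda\sqrt\rho\,I ,
\end{equation}
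and integration yields $I(\rho_0)\le\Lambda w({\bf r}_0)$. By (\ref{mono}), the octant in which all coordinates exceed those of ${\bf r}_0$ contains no particles. There $w$ is harmonic and nonnegative, and $w\ge1$ at a distance $\Lambda$ along the diagonal, where the trap dominates. Harnack's inequality for harmonic functions, applied along this diagonal, gives $I(\rho_0)\ge1/\Lambda$. Thus, $-{\bf r}\cdot\nabla u\ge1/\Lambda$ at the edge and, by continuity of $\nabla u$, in a layer of width $1/\Lambda$. Together with (\ref{mono}) and (\ref{units}), this shows that along every ray from the center
\begin{equation}
u\ge(R-r)/\Lambda,\qquad n\ge(R-r)^2/\Lambda\qquad(r<R),
\label{edge}
\end{equation}
where $R$ is the radius of the cloud in that direction.

With the static solutions under control, we turn to the oscillations. For any function $\psi$ with square integrable gradient, a Fourier transform shows that $(\int\delta n\,\partial_z\psi)^2\le\int\delta nP\delta n\int|\nabla\psi|^2$. Writing $\varphi=(\varphi-\partial_z\psi)+\partial_z\psi$ in (\ref{Wchi}) and applying the Cauchy-Schwarz inequality, we find
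\begin{equation}
\chi[\varphi]\le Q\equiv\int G'(u)(\varphi-\partial_z\psi)^2+\frac1C\int|\nabla\psi|^2 .
\label{dual}
\end{equation}
We are free to choose $\psi$ so that the bracket vanishes where the compressibility $G'$ diverges.

Neither $\chi$ nor $W$ changes if a constant is added to $\varphi$, so we let $\varphi$ have zero mean over ${\cal B}$. The Poincar\'e inequality gives $\int_{\cal B}\varphi^2\le\Lambda W$. Along each ray, an integration by parts yields
\[
\int_{r_1}^R\!\varphi^2{\rm d}r\le2(R-r_1)\varphi^2(r_1)+4\!\int_{r_1}^R\!(R-r)^2(\partial_r\varphi)^2{\rm d}r .
\]
We average $r_1$ over the outer half of the radius of ${\cal B}$, integrate over the directions, and use (\ref{edge}). This leads to
\begin{equation}
\int_{\rm cloud}\varphi^2\le\Lambda W[\varphi].
\label{poincare}
\end{equation}
If $u_0\le u_c/2$ in the original units, then $G'\le\Lambda$ everywhere, and $\psi=0$ gives $\chi\le\Lambda W$. Otherwise $C\ge1/\Lambda$, and we choose
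\begin{equation}
\psi=\zeta(u)\int_0^z\varphi(x,y,z')\,{\rm d}z' ,
\label{trial}
\end{equation}
where $\zeta$ is a fixed smooth function that vanishes for $u\le1/4$ and equals one for $u\ge1/2$. The gradient of $\zeta(u)$ is uniformly bounded. By (\ref{mono}), the path of integration lies in the region $u>1/4$ whenever $\zeta\neq0$, and there $n\ge1/\Lambda$. The Cauchy-Schwarz inequality along this path and (\ref{poincare}) give
\[
\int|\nabla\psi|^2\le\Lambda\int_{u>1/4}\left(\varphi^2+|\nabla\varphi|^2\right)\le\Lambda W .
\]
Furthermore,
\[
\varphi-\partial_z\psi=(1-\zeta)\varphi-\partial_z\zeta(u)\int_0^z\varphi\,{\rm d}z'
\]
vanishes for $u\ge1/2$, while $G'\le\Lambda$ for $u\le1/2$. Thus, the first term in (\ref{dual}) is also at most $\Lambda W$. We conclude that $\chi\le\Lambda W$ for all $\varphi$, which proves (ii).

For the low-lying oscillations a better choice of $\psi$ gives explicit constants. We return to the original units and to cylinder symmetry. Let $D$ be a first-order differential operator with linear coefficients and $[\partial_z,D]=\beta\partial_z$, and take
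\begin{equation}
\varphi=DU,\qquad\psi=-CZ,\qquad Z=(D-\beta)Y .
\end{equation}
Then $\partial_zZ=D\partial_zY$, and (\ref{equil}) gives $\varphi-\partial_z\psi=-Du$. The first term of $Q$ becomes $\int Dn\,Du=-\int Dn\,DU+C\int Z\,\partial_zDn$. With $\partial_zDn=(D+\beta)\Delta Y$ we arrive at
\begin{equation}
Q=-\int Dn\,DU+C\int Z\left([D,\Delta]+2\beta\Delta\right)Y ,
\label{QD}
\end{equation}
from which the compressibility has disappeared. We abbreviate $a=a_x$ and $J=C\int|\nabla_\perp Y|^2$, so that (\ref{virial}) reads
\begin{equation}
a=\int p+\tfrac12C\int(\partial_zY)^2,\qquad a_z=a+\tfrac32J .
\label{cyl}
\end{equation}

The monopole and quadrupole probes correspond to $D=\alpha(x\partial_x+y\partial_y)+\beta z\partial_z$. The first term in (\ref{QD}) equals $8a\alpha^2+2(a+a_z)\alpha\beta+3a_z\beta^2$. In the second one $[D,\Delta]+2\beta\Delta=2(\beta-\alpha)\Delta_\perp$, and (\ref{parts}) gives $3\beta(\beta-\alpha)J$. Eliminating $J$ by (\ref{cyl}), we obtain
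\begin{eqnarray}
Q&=&10a\alpha^2+5a_z\beta^2-2a(\alpha-\beta)^2,\nonumber\\
W&=&\omega_x^2\left(8a\alpha^2+4\lambda^2a_z\beta^2\right).
\label{QW}
\end{eqnarray}
This shows at once that $W\ge\frac45\min(\omega_x^2,\omega_z^2)\,Q$. For $\lambda\ge1$, let $\sigma$ be the smaller root of $5\sigma^2-(8\lambda^2+6)\sigma+8\lambda^2$. This polynomial is nonpositive at $1$ and at $4\lambda^2/5$, so $\sigma$ exceeds neither value. Hence $W/\omega_x^2-\sigma Q$ is nondecreasing in $a_z$, and $a_z\ge a$ bounds it from below by
\[
a\left[8(1-\sigma)\alpha^2-4\sigma\alpha\beta+(4\lambda^2-3\sigma)\beta^2\right].
\]
This form has a vanishing determinant and is nonnegative, which proves (\ref{mq}).

The other two probes require a lower bound on the pressure. Equations (\ref{pk}) combine to
\[
p=\tfrac35n^2\kappa+\tfrac1{30}Cn^2-\tfrac1{15}e_0\left(3g\Phi'+g^2\Phi''\right),
\]
so that (\ref{concave}) and stability imply $p\ge Cn^2/30$. Let $s=q_z^2/q^2$, and let $\langle\cdot\rangle$ denote the integral over wave vectors with the weight $C|\tilde n({\bf q})|^2/(2\pi)^3$. Then
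\[
J=\langle s(1-s)\rangle,\quad C\!\int(\partial_zY)^2=\langle s^2\rangle,\quad a\ge\left\langle\tfrac1{30}+\tfrac12s^2\right\rangle .
\]
Consequently, $3a-J\ge\langle(5s-1)^2\rangle/10\ge0$ and $\langle s^2\rangle\le15a/8$. For $D=x\partial_x-y\partial_y$, Eq.~(\ref{QD}) gives $Q=4a+2J\le10a$, while $W=8a\omega_x^2$. For $D=x\partial_z$ it gives $Q=\lambda^2a+\langle s^2\rangle$, while $W=\omega_z^2(\lambda^2a+a_z)$. This proves (\ref{rq}) and completes (iii).

These bounds also constrain individual eigenmodes. Let $\delta n_j$ be a mode with frequency $\Omega_j$ and velocity potential proportional to $\varphi_j=H\delta n_j$. Inserting it into (\ref{Wchi}) yields
\begin{equation}
\Omega_j^2\ge F\,\overline\Omega^2[\varphi],\qquad
F=\frac{\left(\int n\nabla\varphi\cdot\nabla\varphi_j\right)^2}{W[\varphi]\,W[\varphi_j]} ,
\end{equation}
where $F$ is the fraction of the energy-weighted sum rule that the mode exhausts. A scaling ansatz assumes $F=1$ for a suitable quadratic probe. Take $\lambda=5$, the case worked out in Ref.~\cite{lp}. There the variational quadrupole frequency drops from $1.73\,\omega_x$ to zero at $\epsilon_{\rm dd}\approx7.34$, where two branches of equilibria merge and the susceptibility diverges. In contrast, Eq.~(\ref{mq}) gives $\overline\Omega>0.997\,\omega_x$ in every stable state. A mode that exhausts at least half of the sum rule therefore lies above $0.70\,\omega_x$. The derivatives of the mean square widths with respect to the trap frequencies also remain bounded as $N\to N_c$.

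In conclusion, we have analyzed the hydrodynamics of a polarized dipolar Fermi gas without a variational ansatz, for any harmonic trap with a principal axis along the dipoles and for the whole stable range of the DDI. The spectrum keeps a gap up to the collapse, so the soft quadrupole mode of the variational theory has no counterpart in the full equations. The constant $\Omega_*$ is not explicit, and the explicit bounds (\ref{mq}) and (\ref{rq}) are not sharp at weak coupling. Our statements concern the HD limit of large clouds. They do not cover wavelengths comparable to the mean free path or to $1/k_F$, nor the expansion after release. Within this limit, the approach to the collapse of a molecular Fermi gas cannot be detected as a vanishing frequency and should be monitored through the central density.

\begin{thebibliography}{99}
\bibitem{bismut} G. Bismut {\it et al.}, Phys. Rev. Lett. {\bf 105}, 040404 (2010).
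\bibitem{chomaz} L. Chomaz {\it et al.}, Nat. Phys. {\bf 14}, 442 (2018).
\bibitem{odell} D. H. J. O'Dell, S. Giovanazzi, and C. Eberlein, Phys. Rev. Lett. {\bf 92}, 250401 (2004).
\bibitem{bijnen} R. M. W. van Bijnen, N. G. Parker, S. J. J. M. F. Kokkelmans, A. M. Martin, and D. H. J. O'Dell, Phys. Rev. A {\bf 82}, 033612 (2010).
\bibitem{miyakawa} T. Miyakawa, T. Sogo, and H. Pu, Phys. Rev. A {\bf 77}, 061603(R) (2008).
\bibitem{aikawa} K. Aikawa {\it et al.}, Science {\bf 345}, 1484 (2014).
\bibitem{demarco} L. De Marco {\it et al.}, Science {\bf 363}, 853 (2019).
\bibitem{schindewolf} A. Schindewolf {\it et al.}, Nature {\bf 607}, 677 (2022).
\bibitem{biswas} S. Biswas {\it et al.}, arXiv:2602.22447.
\bibitem{goral} K. G\'oral, M. Brewczyk, and K. Rz\c{a}\.zewski, Phys. Rev. A {\bf 67}, 025601 (2003).
\bibitem{lp} A. R. P. Lima and A. Pelster, Phys. Rev. A {\bf 81}, 021606(R) (2010); arXiv:0908.4583.
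\bibitem{lp2} A. R. P. Lima and A. Pelster, Phys. Rev. A {\bf 81}, 063629 (2010).
\bibitem{zhang2011} J.-N. Zhang, R.-Z. Qiu, L. He, and S. Yi, Phys. Rev. A {\bf 83}, 053628 (2011).
\bibitem{waechtler} F. W\"achtler, A. R. P. Lima, and A. Pelster, Phys. Rev. A {\bf 96}, 043608 (2017).
\bibitem{veljic} V. Velji\'c, A. Bala\v{z}, and A. Pelster, Phys. Rev. A {\bf 95}, 053635 (2017).
\bibitem{zhangyi} J.-N. Zhang and S. Yi, Phys. Rev. A {\bf 80}, 053614 (2009).
\bibitem{ronen} S. Ronen and J. L. Bohn, Phys. Rev. A {\bf 81}, 033601 (2010).
\bibitem{baillie} D. Baillie, R. N. Bisset, and P. B. Blakie, Phys. Rev. A {\bf 91}, 013613 (2015).
\bibitem{hlf} D. Baillie and P. B. Blakie, Phys. Rev. A {\bf 86}, 041603(R) (2012).
\bibitem{liuyin} B. Liu and L. Yin, Phys. Rev. A {\bf 84}, 053603 (2011).
\bibitem{menotti} C. Menotti and S. Stringari, Phys. Rev. A {\bf 66}, 043610 (2002).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983). Facts (a)--(d) are Theorem 8.17, Theorem 8.24, Corollary 8.36, and Theorem 8.18, respectively.
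\bibitem{caffarelli} L. A. Caffarelli and L. C. Evans, Arch. Ration. Mech. Anal. {\bf 81}, 199 (1983).
\bibitem{bogachev} V. I. Bogachev and S. V. Shaposhnikov, Ann. Mat. Pura Appl. {\bf 196}, 1609 (2017).
\end{thebibliography}

\end{document}
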